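\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\bH}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\PS}{\mathrm{PS}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Effective counting: a short proof]
{Matrix coefficients and counting for geometrically finite groups: a short proof}
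\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a Zariski dense, geometrically finite subgroup of
$G=\SO(n,1)^\circ$ such that $L^2(\G\ba G)$ has a spectral gap. Mohammadi and Oh
counted the points of a discrete $\G$-orbit in $H\ba G$ with a power saving, for
$H$ trivial, horospherical or symmetric. Their count rests on an asymptotic
formula, with exponential error, for the matrix coefficients of $L^2(\G\ba G)$.
We give short proofs of both theorems, including the uniformity over subgroups
of finite index. One scalar differential equation replaces the theory of
Eisenstein integrals, and a shadow estimate replaces the equidistribution of
translates of $H$-orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\SO(n,1)^\circ$, $n\ge2$, act on the hyperbolic space $\bH^n$, and put
$d=n-1$. Throughout, $\G<G$ is discrete, torsion-free, geometrically finite and
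Zariski dense, with limit set $\Lambda$ and critical exponent $\delta>d/2$. We
reprove the counting theorem of Mohammadi and Oh \cite[Theorem 1.12]{MO} and the
theorem on matrix coefficients behind it \cite[Theorem 1.4]{MO}. No result of
\cite{MO} is used.

Fix a unit tangent vector $X_0$ at a point $o\in\bH^n$. Let $K$ and $M$ be the
stabilizers of $o$ and $X_0$, and let $A=\{a_t\}$ induce the geodesic flow on
$G/M$. We write $g^\pm$ for the forward and backward endpoints of $gX_0$, and
$N^\pm=\{g: a_tga_{-t}\to e\text{ as }t\to\pm\infty\}$. The Haar measure $dg$,
the Bowen-Margulis-Sullivan measure $m^{\BMS}$ and the Burger-Roblin measures
$m^{\BR}$, $m^{\BR}_*$ are recalled in section \ref{s:measures}.

\subsection{Matrix coefficients of $L^2(\G\ba G)$}
Each non-tempered irreducible unitary representation of $G$ has a
\emph{parameter} $s\in(d/2,d]$; see Theorem \ref{dual}.

\begin{dfn}\label{gap}
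Let $d/2\le s_0<\delta$. We say that $\G$ has the \emph{spectral gap}
$(s_0,\delta)$ if no representation with parameter in this open interval is
weakly contained in $L^2(\G\ba G)$.
\end{dfn}

This asks less than \cite[Definition 1.3]{MO}, which also bounds the
multiplicities at the parameter $\delta$.\footnote{The ends of the complementary
series are not listed in \cite{MO}. Their parameters are integers, so it suffices
to raise $s_0$ to at least $\lceil\delta\rceil-1$.} Kelmer, Khalil and Sarkar
\cite{KKS} have recently shown that such an $s_0$ always exists. We do not use
this.

\begin{thm}\label{mixing}
Suppose that $\G$ has the spectral gap $(s_0,\delta)$, and let
$0<\eta<\min(1,\delta-s_0)$. For all real-valued
$\Psi_1,\Psi_2\in C_c^\infty(\G\ba G)$ and all $t\ge0$,
\begin{multline*}
e^{(d-\delta)t}\int_{\G\ba G}\Psi_1(ga_t)\Psi_2(g)\,dg\\
=\frac{m^{\BR}(\Psi_1)\,m^{\BR}_*(\Psi_2)}{|m^{\BMS}|}
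+O\bigl(e^{-\eta t}\cS_\ell(\Psi_1)\cS_\ell(\Psi_2)\bigr).
\end{multline*}
The order $\ell$ of the $L^2$-Sobolev norm depends only on $n$, and the implied
constant only on $n$, $\delta$ and $\eta$.
\end{thm}

The difficulty is to expand matrix coefficients with an error that is uniform in
the vectors and in the representation. In \cite{MO} this is done for each pair of
$K$-types, by estimating the recursion and the $c$-functions in Harish-Chandra's
series for Eisenstein integrals. The rest of the spectrum is handled by a separate
decay estimate. Edwards and Oh \cite{EO} gave a more direct and sharper analysis
of the Eisenstein integrals, again by $K$-types. From it \cite{KKS} obtain the
above range of $\eta$, with Sobolev norms along $K$ only. Dolgopyat's method
\cite{SW,LPS} gives an exponential error without any spectral hypothesis, but it
is much longer, and its constants depend on the supports.

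We first ignore uniformity. The expansion of a single coefficient is then a change
of variables (Lemma \ref{single}). Uniformity follows afterwards, because the
coefficient satisfies an equation $F''-\lambda^2F=Q$ whose right side is uniformly
small. Obtaining such equations from the Casimir operator goes back to
Harish-Chandra (see \cite[Ch.~VIII]{Kn}). They were used in dynamics by Ratner
\cite{Ra} and Burger \cite{Bu}, and more recently in \cite{Ed,FR}. As in
\cite{MO,EO}, the value of the limit is taken from the qualitative theorem of
Roblin and Winter.

\subsection{Counting a discrete $\G$-orbit in $H\ba G$}
Let $H$ be the trivial group, the horospherical group $N^+$, or a symmetric
subgroup. In the last case $H$ is an open subgroup of the stabilizer of a proper
totally geodesic subspace $S\subset\bH^n$, and we choose $o\in S$ and
$X_0\perp S$. We call $H$ \emph{two-sided} if $S$ is a hyperplane and $H$
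preserves each of its sides. Put $\G_H=\G\cap H$. We assume that the orbit
$[e]\G\subset H\ba G$ is discrete, in the sense that it meets each compact set in
a finite set.

Let $\nu^\pm$ be the right $M$-invariant measure on $K$ whose image under
$k\mapsto k^\pm$ is the Patterson-Sullivan measure $\nu_o$. Let $\nu^*$ be the
image of $\nu^-$ under $k\mapsto k^{-1}$. For trivial and non-trivial $H$
respectively, set
\begin{align*}
\M_G(f)&=\frac1{|m^{\BMS}|}\int_0^\infty\!\!\int_{K\times K}
 f(k_1a_tk_2)\,e^{\delta t}\,d\nu^+(k_1)\,d\nu^*(k_2)\,dt,\\
\M_{H\ba G}(f)&=\frac{|\mu_H^{\PS}|}{|m^{\BMS}|}\int_0^\infty\!\!\int_K
 f([e]a_tk)\,e^{\delta t}\,d\nu^*(k)\,dt .
\end{align*}
Here $|\mu_H^{\PS}|$ is the mass of the skinning measure, defined in section
\ref{s:thin}. If $H$ is two-sided, we add to $\M_{H\ba G}$ the same expression
formed with $-X_0$ in place of $X_0$. We write $\M$ for the relevant measure.

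Let $\|y\|$ be the distance from $e$ to $y$ in a left $G$-invariant, right
$K$-invariant Riemannian metric on $G$ that induces the hyperbolic metric. The
distance between $x,x'\in H\ba G$ is $\inf\{\|y\|:x'=xy\}$ for non-trivial $H$,
and $\inf\{\max(\|y_1\|,\|y_2\|):x'=y_1xy_2\}$ for trivial $H$. For
$\B\subset H\ba G$, let $\B^+_\e$ and $\B^-_\e$ be the sets of points whose closed
$\e$-ball meets $\B$ and lies in $\B$, respectively.

\begin{dfn}\label{rounded}
Compact sets $\B_T\subset H\ba G$ with $\M(\B_T)\to\infty$ are \emph{effectively
well-rounded} if there are $p,\e_0>0$ such that
$\M(\B^+_{T,\e}-\B^-_{T,\e})\ll\e^p\M(\B_T)$ for all $0<\e\le\e_0$ and all large
$T$.
\end{dfn}

\begin{thm}\label{count}
If $H$ is symmetric, assume $|\mu_H^{\PS}|<\infty$. Fix $s_0\in[d/2,\delta)$, and
let $\mathcal F$ be the set of subgroups $\G'<\G$ of finite index that contain
$\G_H$ and have the spectral gap $(s_0,\delta)$. For each effectively well-rounded
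family $\{\B_T\}$ there is $\eta_0>0$ such that, as $T\to\infty$,
\[
\#([e]\G'\gamma_0\cap\B_T)=\frac{\M(\B_T)}{[\G:\G']}
+O\bigl(\M(\B_T)^{1-\eta_0}\bigr),
\]
uniformly in $\G'\in\mathcal F$ and $\gamma_0\in\G$.
\end{thm}

The proof in \cite{MO} passes through the effective equidistribution of
$\G\ba\G Ha_t$. When the skinning measure has non-compact support, that step
divides the orbit into three regions and compares the Haar and skinning measures
through transversal intersections. We count in $G$ only. The orbit points that
come from far out in $\G_H\ba H$ are discarded using their shadows, and the others
are counted by a single Lipschitz function on $G$. The discarded points need to be
bounded only for $\G$ itself, so that bound is automatically uniform in $\G'$.
Effective counts in $KAK$ coordinates were first obtained in \cite{BKS,Vi} for
$n=2,3$, and \cite{Vi} applies them to orbits on cones and hyperboloids.

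Theorem \ref{count} is the counting input for the sieve in \cite[\S8]{MO}. We do
not revisit the sieve, nor the equidistribution and BMS mixing theorems of
\cite{MO}, which our argument does not need.

Section \ref{s:measures} fixes the measures, and section \ref{s:coeff} proves
Theorem \ref{mixing}. Section \ref{s:thin} bounds the contribution of the cusps.
Theorem \ref{count} is proved in section \ref{s:count}.

\section{Measures and the leading term}\label{s:measures}

Write $|g|=\dist(o,go)$ and
$\beta_\xi(x,y)=\lim_{z\to\xi}(\dist(z,x)-\dist(z,y))$. The Patterson-Sullivan
density $\{\nu_x\}$ has support $\Lambda$ and satisfies
\[
\gamma_*\nu_x=\nu_{\gamma x}\quad(\gamma\in\G),\qquad
d\nu_y(\xi)=e^{\delta\beta_\xi(x,y)}d\nu_x(\xi).
\]
The Lebesgue density $\{m_x\}$ satisfies the same relations with $G,d$ in place of
$\G,\delta$. We take $|\nu_o|=|m_o|=1$. In the coordinates
$(g^+,g^-,u=\beta_{g^-}(o,go))$ on $G/M$, put
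\[
d\tilde m^{\BMS}=d\nu_{go}(g^+)\,d\nu_{go}(g^-)\,du .
\]
Replacing $\nu$ by $m$ in the first factor, the second factor, or both, gives
$\tilde m^{\BR}$, $\tilde m^{\BR}_*$ and $dg$. We lift these to right
$M$-invariant measures on $G$. They are left $\G$-invariant, and we drop the tilde
for the induced measures on $\G\ba G$. The mass $|m^{\BMS}|$ is finite \cite{Su2}.
For a subgroup $\G'$ of finite index we use the same densities, so that this mass
is multiplied by $[\G:\G']$.

Give $N^\pm$ the Haar measure $dn=dm_{no}(n^\pm)$, and $K$ the Haar probability
measure. In group coordinates the definitions read
\begin{equation}\label{coords}
\begin{aligned}
d\tilde m^{\BR}(ka_rn)&=e^{-\delta r}\,d\nu^-(k)\,dr\,dn &&(n\in N^+),\\
d\tilde m^{\BR}_*(ka_rn)&=e^{\delta r}\,d\nu^+(k)\,dr\,dn &&(n\in N^-),\\
dg&=dr\,dn\,dk &&(g=a_rnk,\ n\in N^\pm),\\
dg&=(2\sinh t)^d\,dk_1\,dt\,dk_2 &&(g=k_1a_tk_2,\ t\ge0).
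\end{aligned}
\end{equation}
The third line is the Lebesgue case of the first two, after $g\mapsto g^{-1}$. In
the fourth, $2^d$ is the Jacobian of $(g^+,g^-,u)$ with respect to Liouville
measure at a vector based at $o$.

The group $G$ acts on $L^2(\G\ba G)$ by right translation. The following theorem,
which gives no rate, is our only ergodic input.

\begin{thm}[{\cite[Theorem 3.4]{Ro} for $n=2$; \cite[Theorem 1.4]{Wi}}]\label{RW}
For real-valued $\Psi_1,\Psi_2\in C_c(\G\ba G)$,
\[
\lim_{t\to\infty}e^{(d-\delta)t}\la a_t\Psi_1,\Psi_2\ra
=\frac{m^{\BR}(\Psi_1)\,m^{\BR}_*(\Psi_2)}{|m^{\BMS}|}.
\]
\end{thm}

\section{Uniform expansion of matrix coefficients}\label{s:coeff}

For a smooth vector $v$ of a unitary representation, put
$\cS_\ell(v)^2=\sum\|Wv\|^2$, where $W$ runs over all words of length at most
$\ell$ in an orthonormal basis of $\Lie(G)$. This is a Hilbert norm for which $K$
acts unitarily. Hence the $K$-finite smooth vectors are $\cS_\ell$-dense among the
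smooth vectors, and distinct $M$-isotypic components are $\cS_\ell$-orthogonal. We
fix an integer $\ell_0>\frac14\dim K$ and set $\ell=2\ell_0+1$. In this section
$t\ge0$.

\subsection{The unitary dual and a single coefficient}
For an irreducible unitary representation $(\upsilon,V)$ of $M$ and $s\in\br$, let
$I(\upsilon,s)$ be the space of smooth maps $\phi:G\to V$ with
\[
\phi(gma_rn)=e^{-sr}\upsilon(m)^{-1}\phi(g)\qquad(m\in M,\ r\in\br,\ n\in N^-).
\]
The group $G$ acts on it by left translation. We quote the classification of the
unitary dual in the following weak form.

\begin{thm}[{\cite{Hi}, \cite[Ch.~VIII and XVI]{Kn}}]\label{dual}
Let $\pi$ be an irreducible unitary representation of $G$. If $\pi$ is tempered,
each $K$-finite coefficient $\la a_tv,w\ra$ is $O(e^{(\e-d/2)t})$ for every
$\e>0$. Otherwise there are $\upsilon$ and $s\in(d/2,d]$ such that the module of
$K$-finite vectors of $\pi$ is a quotient of that of $I(\upsilon,s)$. We call $s$
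the parameter of $\pi$.
\end{thm}

The next lemma is Langlands' computation of the leading term
\cite[Ch.~VII]{Kn}, with an error term kept.

\begin{lem}\label{single}
Let $\pi$ have parameter $s$, and let $0<\eta<\min(1,2s-d)$. For $K$-finite $v,w$
there is $b(v,w)\in\mathbb C$ with
\[
\la a_tv,w\ra=e^{(s-d)t}\bigl(b(v,w)+O_{\pi,v,w,\eta}(e^{-\eta t})\bigr).
\]
Moreover $b(v,w)\ne0$ for some $v,w$.
\end{lem}

\begin{proof}
Write $N^+=\{n_x:x\in\br^d\}$, with $n_x\in Ka_{\log(1+|x|^2)}N^-$ and
$a_{-t}n_xa_t=n_{e^tx}$. The pairing
\[
(\phi,\psi)=\int_K\la\phi(k),\psi(k)\ra_V\,dk
=\int_{N^+}\la\phi(n),\psi(n)\ra_V\,dn
\]
of $I(\upsilon,s)$ with $I(\upsilon,d-s)$ is $G$-invariant, and it is perfect on
each $K$-type. Let $q$ be the quotient map of Theorem \ref{dual}. Then $v=q(\phi)$
and $\la q(\cdot),w\ra=(\cdot,\psi)$ for some $K$-finite $\phi,\psi$. The functions
$\la gv,w\ra$ and $(g\phi,\psi)$ are analytic on $G$ with the same derivatives at
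$e$, so they are equal. Since $(a_t\phi)(n_x)=e^{st}\phi(n_{e^tx})$,
\[
\la a_tv,w\ra=e^{(s-d)t}\int\la\phi(n_x),\psi(n_{e^{-t}x})\ra_V\,dn_x .
\]
We have $|\phi(n_x)|\ll(1+|x|^2)^{-s}$. The smooth function $\psi(n_x)$ is bounded
because $s\le d$, so $|\psi(n_x)-\psi(e)|\ll|x|^\eta$. As $|x|^\eta(1+|x|^2)^{-s}$
is integrable, the expansion holds with
$b(v,w)=\int\la\phi(n),\psi(e)\ra_V\,dn$.

If $w\ne0$ then $\psi\ne0$, and after translating $w$ by $K$ we have
$\psi(e)\neq0$. The last integral is then non-zero for a suitable
$\phi\in C_c^\infty(N^+,V)\subset I(\upsilon,s)$. It is continuous in $\phi$ for
the supremum norm on $K$, so it is non-zero for some $K$-finite $\phi$.
\end{proof}

\subsection{A uniform upper bound}
Decompose $L^2(\G\ba G)=\int^\oplus\pi_z\,dz$ into irreducible representations.
Almost every $\pi_z$ is weakly contained in $L^2(\G\ba G)$. We bound their
coefficients by the familiar device of majorizing with $K$-invariant functions
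(compare \cite{Sh}).

\begin{lem}\label{upper}
For almost every $z$ and all smooth vectors $v,w$ of $\pi_z$,
\begin{equation}\label{apriori}
|\la a_tv,w\ra|\ll_{n,\delta}e^{(\delta-d)t}\,\cS_{\ell-1}(v)\,\cS_{\ell-1}(w).
\end{equation}
\end{lem}

\begin{proof}
The function $\phi_0(g)=|\nu_{go}|$ on $\G\ba G/K$ is positive. By conformality,
$\int_K\phi_0(gka_{\pm t})\,dk=c(t)\phi_0(g)$, where $c(t)$ is the mean of
$(\cosh t-\sinh t\cos\vartheta)^{-\delta}$ over the unit sphere. Since $2\delta>d$,
\[
c(t)\ll\int_0^\infty(e^{-t}+e^t\vartheta^2)^{-\delta}\vartheta^{d-1}\,d\vartheta
\ll e^{(\delta-d)t}.
\]
For $K$-invariant $u_1,u_2\ge0$, the Cauchy-Schwarz inequality gives
\[
\la a_tu_1,u_2\ra^2\le
\int u_1(g)^2\frac{\phi_0(ga_{-t})}{\phi_0(g)}\,dg
\int u_2(g)^2\frac{\phi_0(ga_t)}{\phi_0(g)}\,dg
=c(t)^2\|u_1\|^2\|u_2\|^2 ,
\]
where the equality comes from averaging over $K$.

Let $D=1-\sum W_j^2$, with $W_j$ an orthonormal basis of $\Lie(K)$. A smooth vector
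$\Psi\in L^2(\G\ba G)$ is majorized by $u(g)=\max_{k\in K}|\Psi(gk)|$, and
$\|u\|\ll\|D^{\ell_0}\Psi\|$ by the Sobolev inequality on $K$. So the operator
$D^{-\ell_0}a_tD^{-\ell_0}$ on $L^2(\G\ba G)$ has norm $O(e^{(\delta-d)t})$. The
norm of a direct integral of operators is the essential supremum of their norms.
Thus, for almost every $z$, the same bound holds in $\pi_z$ for all rational $t$,
and by continuity for all $t$.
\end{proof}

\subsection{The Casimir equation}
Let $a_t=\exp(tH_0)$, and scale the Killing form so that $H_0$ has length one. Take
dual bases $X_1,\dots,X_d$ of $\Lie(N^-)$ and $Y_1,\dots,Y_d$ of $\Lie(N^+)$. Then
$\sum_i[X_i,Y_i]=d\,H_0$, so the Casimir elements of $G$ and $M$ satisfy
\[
\mathcal C_G-\mathcal C_M=H_0^2+\sum_i(X_iY_i+Y_iX_i)
=H_0^2+d\,H_0+2\sum_iY_iX_i .
\]
Let $v,w$ be $K$-finite vectors of an irreducible unitary representation, and
suppose that $v$ is $M$-isotypic. Then $\mathcal C_G-\mathcal C_M$ acts on $v$ by a
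scalar, which we write as $\lambda^2-d^2/4$ with $\Re\lambda\ge0$. We have
$a_tY_i=e^{-t}Y_ia_t$, and $Y_i$ is skew-symmetric. Therefore
$F(t)=e^{dt/2}\la a_tv,w\ra$ satisfies
\begin{equation}\label{ode}
F''(t)-\lambda^2F(t)=2e^{(d/2-1)t}\sum_i\la a_tX_iv,Y_iw\ra .
\end{equation}
We never need the value of $\lambda$, because the next lemma is uniform in it.

\begin{lem}\label{calculus}
Let $0\le\beta_0<\beta$ and $\Re\lambda\ge0$. Suppose that $F\in C^2[0,\infty)$
satisfies $|F(0)|,|F'(0)|\le1$ and $|F''-\lambda^2F|\le e^{\beta_0t}$. Then
\[
F(t)=ce^{\lambda t}+O_{\beta_0,\beta}(e^{\beta t})
\]
for a constant $c$ which is zero unless $\Re\lambda>\beta$.
\end{lem}

\begin{proof}
Put $Q=F''-\lambda^2F$ and $\beta_1=(\beta_0+\beta)/2$. If $\Re\lambda\le\beta_1$,
then $|\lambda^{-1}\sinh\lambda t|\le te^{\beta_1t}$, and
\[
F(t)=F(0)\cosh\lambda t+F'(0)\frac{\sinh\lambda t}{\lambda}
+\int_0^t\frac{\sinh\lambda(t-r)}{\lambda}\,Q(r)\,dr
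\]
is $O((1+t)^2e^{\beta_1t})=O(e^{\beta t})$. If $\Re\lambda>\beta_1$, then
\[
P(t)=-\frac1{2\lambda}\int_0^\infty e^{-\lambda|t-r|}Q(r)\,dr
\]
solves $P''-\lambda^2P=Q$, and $P,P'=O(e^{\beta_0t})$. Hence
$F=P+c_+e^{\lambda t}+c_-e^{-\lambda t}$. The initial values and
$|\lambda|>\beta_1$ give $c_\pm=O(1)$. Take $c=c_+$ if $\Re\lambda>\beta$, and
$c=0$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{mixing}}
Put $E_t(v,w)=e^{(d-\delta)t}\la a_tv,w\ra$. We claim that for almost every $z$ and
all smooth vectors $v,w$ of $\pi_z$,
\begin{equation}\label{cauchy}
|E_t(v,w)-E_{t'}(v,w)|\ll_{n,\delta,\eta}e^{-\eta t}\,\cS_\ell(v)\,\cS_\ell(w)
\qquad(t'\ge t).
\end{equation}
Integrating over $z$ and applying Cauchy-Schwarz gives \eqref{cauchy} for
$\Psi_1,\Psi_2$. The theorem then follows from Theorem \ref{RW} on letting
$t'\to\infty$.

To prove the claim, we may assume by density that $v,w$ are $K$-finite. Since $a_t$
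commutes with $M$, we have $E_t(v,w)=\sum_\sigma E_t(v_\sigma,w_\sigma)$, a sum over
the $M$-isotypic components. Also
$\sum_\sigma\cS_\ell(v_\sigma)\cS_\ell(w_\sigma)\le\cS_\ell(v)\cS_\ell(w)$. So we
may assume that $v$ is $M$-isotypic and that $\cS_\ell(v)=\cS_\ell(w)=1$.

Set $\kappa=\delta-d/2$, $\beta=\kappa-\eta$ and $\beta_0=\max(\kappa-1,0)<\beta$.
Let $F(t)=e^{dt/2}\la a_tv,w\ra=e^{\kappa t}E_t(v,w)$. By \eqref{apriori} and the
last assertion of Lemma \ref{single}, $\pi_z$ cannot have parameter larger than
$\delta$. By the spectral gap, it is therefore tempered, or has parameter at most
$s_0$, or has parameter $\delta$. In each case, Theorem \ref{dual} or Lemma
\ref{single} gives a number $b$ with
\[
F(t)=be^{\kappa t}+O_{z,v,w,\eta}(e^{\beta t}).
\]
On the other hand, \eqref{apriori} shows that the right side of \eqref{ode} is
$O_{n,\delta}(e^{(\kappa-1)t})$, and $F(0),F'(0)=O_n(1)$. Lemma \ref{calculus} gives
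\[
F(t)=ce^{\lambda t}+O_{n,\delta,\eta}(e^{\beta t}),
\]
where $c=0$ or $\Re\lambda>\beta$. The difference $be^{\kappa t}-ce^{\lambda t}$ is
$O(e^{\beta t})$, and it is a combination of exponentials that grow faster than
$e^{\beta t}$. So it vanishes identically. Thus
$E_t(v,w)=b+O_{n,\delta,\eta}(e^{-\eta t})$, which proves \eqref{cauchy}. \qed

\section{The thin part of $\G_H\ba H$}\label{s:thin}

From now on, implied constants may depend on $\G$ and $H$.

\subsection{Setup}
Let $H$ be non-trivial. Put $C=S$ if $H$ is symmetric, and let $C$ be the closed
horoball bounded by $N^+o$ if $H=N^+$. Let $\Xi=\partial\bH^n-\partial_\infty C$, and
let $\pr:\bH^n\cup\Xi\to C$ be the nearest point projection. It is $H$-equivariant
and $1$-Lipschitz on $\bH^n$, and $\pr(ha_to)=\pr(h^+)=ho$ for $h\in H$, $t\ge0$.
The set $\Xi^+=\{h^+:h\in H\}$ is one of the two components of $\Xi$ if $H$ is
two-sided, and is all of $\Xi$ otherwise.

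The skinning measure of \cite{OS}, viewed on $\Xi$, is the $\G_H$-invariant measure
\[
d\mu(\xi)=e^{\delta\beta_\xi(o,\pr\xi)}\,d\nu_o(\xi).
\]
For a $\G_H$-invariant set $E\subset\Xi$, let $\bar\mu(E)$ be the induced measure of
$\G_H\ba E$. By definition $|\mu_H^{\PS}|=\bar\mu(\Xi^+)$. As in Theorem
\ref{count}, we assume that this is finite when $H$ is symmetric.

The \emph{height} of $x=[e]g\in H\ba G$ is $|x|=\dist(go,C)$. We will often use that
\begin{equation}\label{finite}
\text{for each $r$, only finitely many points of $[e]\G$ have height at most $r$.}
\end{equation}
For symmetric $H$ this holds because the height is a proper function.

For $H=N^+$, the horosphere $N^+X_0$ has closed image in $\G\ba G/M$. By \cite{Da},
its center either lies outside $\Lambda$ or is a bounded parabolic point. Some
horoball with this center therefore misses $\G o$, so the orbit points of height at
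most $r$ lie in a compact set. This gives \eqref{finite}. The stabilizer of the
center in $\G$ preserves $C$, so by \eqref{finite} it contains $\G_H$ with finite
index. Hence $\G_H$ acts cocompactly on $\Lambda\cap\Xi$ in this case.

\subsection{The skinning measure of the thin part}
Put
\[
\Xi_R=\{\xi\in\Xi:\dist(\pr\xi,\G_Ho)\ge R\}.
\]
The next estimate and the method of its proof are due to Oh and Shah \cite{OS}; see
also \cite{PP}.

\begin{lem}\label{tail}
There is $\alpha>0$ such that $\bar\mu(\Xi_R)\ll e^{-\alpha R}$ for all $R\in\br$.
\end{lem}

\begin{proof}
The preimage under $\pr$ of a bounded set has finite $\mu$-measure. We may therefore
ignore any set of $\xi$ on which $\dist(\pr\xi,\G_Ho)$ is bounded. This settles the
case $H=N^+$, so let $H$ be symmetric.

By geometric finiteness \cite{Bo}, there is a $\G$-invariant family of disjoint open
horoballs $B_\zeta\not\ni o$, centered at the parabolic points, with the following
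property. Any point outside them that is at bounded distance from the convex hull of
$\Lambda$ is at bounded distance from $\G o$.

Let $\xi\in\Lambda\cap\Xi$. The triangle $o,\pr\xi,\xi$ has a right angle at
$\pr\xi$. So the segment $[o,\pr\xi]\subset S$ is within bounded distance of the ray
$[o,\xi)$, and hence of the convex hull. By \eqref{finite}, its points outside the
horoballs are within bounded distance of $\G_Ho$. We may thus assume that $\pr\xi$
lies in a horoball $B_\zeta$ that comes within bounded distance of $\G_Ho$. These
horoballs form finitely many $\G_H$-orbits, and $B_\zeta\cap S$ is bounded unless
$\zeta\in\partial_\infty S$. It remains to estimate the contribution of
$E=\{\xi\in\Lambda\cap\Xi:\pr\xi\in B_\zeta\}$ for one $\zeta\in\partial_\infty S$.

Use the upper half-space model with $\zeta=\infty$. Then $S$ lies over an affine
subspace $V\subset\br^d$. If $y(\xi)$ is the Euclidean distance from $\xi$ to $V$,
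then $\pr\xi$ lies at Euclidean height $y(\xi)$ above the point of $V$ nearest to
$\xi$. Hence $E=\Lambda\cap\{y>y_0\}$ for some $y_0>0$. The formula for the Poisson
kernel gives $d\mu=y^{-\delta}d\nu_\infty$, where $\nu_\infty$ is a Radon measure on
$\br^d$ invariant under the stabilizer $\G_\zeta$.

The group $\G_\zeta$ acts by Euclidean isometries, and cocompactly on
$\Lambda-\{\infty\}$. It has a free abelian subgroup $Z$ of finite index that acts by
translations on some affine subspace \cite{Bo}. Place the origin in that subspace, so
that $\tau(z)=z(0)$ is a homomorphism on $Z$. Let $\tau^\perp$ be its component
orthogonal to $V$. The group $Z_H=Z\cap H$ preserves $y$, so $\tau^\perp$ is bounded,
and hence zero, on $Z_H$. A bound on $\tau^\perp(z)$ bounds $\dist(zo,S)$, so
$\tau^\perp$ is proper on $Z/Z_H$ by \eqref{finite}. After passing to a subgroup of
finite index, we have $Z=Z_H\times\bz^{p_0}$ with
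$|\tau^\perp(j)|\asymp|\tau(j)|\asymp|j|$ for $j\in\bz^{p_0}$.

Let $\mathcal D$ be a bounded Borel fundamental domain for $Z$ in
$\Lambda-\{\infty\}$. The translates $j\mathcal D$, $j\in\bz^{p_0}$, together form one
for $Z_H$. For each $j$ the set $\pr(j\mathcal D\cap E)$ is bounded, so we consider
only large $|j|$. On $j\mathcal D$ we have $\xi=\tau(j)+O(1)$, and so
$y(\xi)\asymp|j|$. Thus $j\mathcal D\subset E$ and
\[
\mu(j\mathcal D)\asymp|j|^{-\delta},\qquad
\dist(o,\pr\xi)=\log|j|+O(1)\quad(\xi\in j\mathcal D).
\]
At least one of $j\mathcal D$ and $(-j)\mathcal D$ lies in $\Xi^+$. Since the
horoballs are disjoint, the map $Z_H\ba E\to\G_H\ba\Xi$ is at most
$[\G_\zeta:Z]$-to-one. So $\bar\mu(\Xi^+)<\infty$ forces
$\sum_{j\ne0}|j|^{-\delta}<\infty$, that is, $p_0<\delta$. The contribution of $E$ to
$\bar\mu(\Xi_R)$ is then
$\ll\sum_{|j|\gg e^R}|j|^{-\delta}\ll e^{(p_0-\delta)R}$.
\end{proof}

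\subsection{Orbit points over the thin part}
We transfer this estimate to the orbit by Sullivan's shadow argument \cite{Su1}, with
the light coming from $C$.

\begin{lem}\label{shadow}
For $T,R\ge0$, the number of cosets $\G_H\gamma\subset\G$ with
\[
\dist(\gamma o,C)\le T\quad\text{and}\quad\dist(\pr(\gamma o),\G_Ho)\ge R
\]
is $O(1+e^{\delta T-\alpha R})$. If $\dist(\gamma o,C)$ is large enough, the part of
$\Xi$ on the same side of $C$ as $\gamma o$ has positive $\mu$-measure.
\end{lem}

\begin{proof}
As $\nu_o$ is not a point mass, there is $c>0$ such that every ball of angular radius
$2c$, seen from $o$, has $\nu_o$-measure at most $1-c$. Let $t=\dist(\gamma o,C)$. By
\eqref{finite} we may assume that $t$ is large. Seen from $\gamma o$, all of $C$ is
then within angle $c$ of $\pr(\gamma o)$. Let $O_\gamma\subset\Xi$ be the set of
boundary points at angle more than $2c$ from $\pr(\gamma o)$. We have
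$\nu_{\gamma o}(O_\gamma)\ge c$, and $O_{\sigma\gamma}=\sigma O_\gamma$ for
$\sigma\in\G_H$.

For $\xi\in O_\gamma$, the angle at $\gamma o$ between $\xi$ and $\pr\xi$ is at least
$c$. So the ray $[\pr\xi,\xi)$ passes within some distance $r=r(c)$ of $\gamma o$. It
does so at time $t+O(r)$, and $\dist(\pr\xi,\pr(\gamma o))\le r$. Therefore
\[
\mu(O_\gamma)=\int_{O_\gamma}e^{\delta\beta_\xi(\gamma o,\pr\xi)}\,d\nu_{\gamma o}(\xi)
\ge ce^{-\delta(t+r)} .
\]
For $t>r$ the set $O_\gamma$ is on the same side as $\gamma o$, which proves the second
assertion.

Now consider the $\gamma$ to be counted that have $j\le t<j+1$. Their sets $O_\gamma$
lie in $\Xi_{R-r}$. A given $\xi$ belongs to $O(1)$ of them, since it confines
$\gamma o$ to a ball of bounded radius. So these $\gamma$ make up
$O(e^{\delta j}\bar\mu(\Xi_{R-r}))$ cosets. Apply Lemma \ref{tail} and sum over the
integers $j\le T$.
\end{proof}

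The case $H=K$, $R=0$ is the classical bound
\begin{equation}\label{ball}
\#\{\gamma\in\G:|\gamma|\le T\}\ll e^{\delta T}.
\end{equation}

\section{Uniform counting}\label{s:count}

We keep the hypotheses of Theorem \ref{count}. Constants may depend on $s_0$, but never
on $\G'\in\mathcal F$ or $\gamma_0\in\G$. For trivial $H$, the height of $g$ is $|g|$.
We first count with Lipschitz weights.

\begin{prop}\label{smooth}
There is $\eta_1\in(0,1/2)$ with the following property. Let $T,L\ge1$, and let
$f:H\ba G\to[0,1]$ be $L$-Lipschitz and vanish at heights above $T$. Then
\[
\sum_{x\in[e]\G'\gamma_0}f(x)=\frac{\M(f)}{[\G:\G']}+O(Le^{(\delta-\eta_1)T}).
\]
\end{prop}

\subsection{Proof when $H$ is trivial}
We unfold as in \cite{DRS,EM}. Let $\e_1\le1$ be so small that $\{\|g\|\le\e_1\}$
injects into $\G\ba G$. For $0<\e\le\e_1$, take a smooth $\psi\ge0$ supported in
$\{\|g\|\le\e\}$, with $\int\psi\,dg=1$ and $\cS_\ell(\psi)\ll\e^{-q}$, where $q=q(n)$.
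On $\G'\ba G$ define
\[
\Psi_1(g)=\sum_{\gamma\in\G'}\psi(\gamma_0^{-1}\gamma g),\qquad
\Psi_2(g)=\sum_{\gamma\in\G'}\psi(\gamma g).
\]
Both have the same Sobolev norm as $\psi$. By \eqref{ball},
\begin{align*}
\sum_{\gamma\in\G'\gamma_0}f(\gamma)+O(L\e e^{\delta T})
&=\sum_{\gamma\in\G'\gamma_0}\iint f(x^{-1}\gamma y)\psi(x)\psi(y)\,dx\,dy\\
&=\int_Gf(g)\la g\Psi_1,\Psi_2\ra\,dg .
\end{align*}
Apply Theorem \ref{mixing} to $\G'$, with a fixed $\eta$. As $\tilde m^{\BR}$ is
invariant under $\gamma_0$,
\[
e^{(d-\delta)t}\la k_1a_tk_2\Psi_1,\Psi_2\ra
=\frac{\rho_1(k_1)\rho_2(k_2)}{[\G:\G']\,|m^{\BMS}|}+O(\e^{-2q}e^{-\eta t}),
\]
where $\rho_1(k)=\int\psi(gk^{-1})\,d\tilde m^{\BR}_*(g)$ and
$\rho_2(k)=\int\psi(gk)\,d\tilde m^{\BR}(g)$.

If $u:K\to[0,1]$ is $L$-Lipschitz, then \eqref{coords} gives
\begin{align*}
\int_Ku\rho_2\,dk
&=\int_K\Bigl(\int\psi(k_0a_rnk)\,e^{-\delta r}u(k)\,dr\,dn\,dk\Bigr)d\nu^-(k_0)\\
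&=\nu^*(u)+O(L\e).
\end{align*}
Indeed, $\psi(k_0a_rnk)\,dr\,dn\,dk$ is a probability measure. On its support
$r=O(\e)$ and $k$ is within $O(\e)$ of $k_0^{-1}$, because the Iwasawa coordinates are
smooth. In the same way $\int u\rho_1\,dk=\nu^+(u)+O(L\e)$.

We apply these two estimates to the variables $k_2$ and $k_1$ of $f(k_1a_tk_2)$, and
use $(2\sinh t)^d=e^{dt}(1+O(e^{-\eta t}))$. This yields
\[
\sum_{\gamma\in\G'\gamma_0}f(\gamma)=\frac{\M_G(f)}{[\G:\G']}
+O\bigl(L\e e^{\delta T}+\e^{-2q}e^{(\delta-\eta)T}\bigr).
\]
Take $\e=\e_1e^{-\eta T/(2q+1)}$. \qed

\subsection{Proof when $H$ is horospherical or symmetric}
Multiplying $f$ by a Lipschitz cutoff that vanishes at heights below $1$ and equals $1$
at heights above $2$ changes both sides by $O(1)$, by \eqref{finite}. If $H$ is
two-sided, we treat the sides separately, the second with $-X_0$ in place of $X_0$. So
we may assume that $f$ vanishes outside $[e]\{a_t:1\le t\le T\}K$.

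\smallskip
\emph{Lifting to $G$.} For $R\ge1$, define functions on $\bH^n$ by
\[
\omega(z)=\max\bigl(0,\min(1,R+1-\dist(o,z))\bigr),\qquad
\theta=\frac{\omega}{\max\bigl(1,\sum_{\sigma\in\G_H}\omega\circ\sigma\bigr)} .
\]
Near the support of $\omega$ the sum has at most $e^{O(R)}$ non-zero terms, so $\theta$
is $e^{O(R)}$-Lipschitz. The function $\sum_\sigma\theta\circ\sigma$ is at most $1$, and
equals $1$ within distance $R$ of $\G_Ho$. Put
\[
\Phi(g)=\theta(\pr(go))\,f([e]g).
\]
Thus $\Phi(ha_tk)=\theta(ho)f([e]a_tk)$ for $t\ge0$, and $\Phi(g)=0$ if $|g|>T+R+1$.
Since $\G_H\subset\G'$ and $\G'\gamma_0\subset\G$, Lemma \ref{shadow} gives
\begin{equation}\label{lift}
\sum_{x\in[e]\G'\gamma_0}f(x)
=\sum_{\gamma\in\G'\gamma_0}\Phi(\gamma)+O(1+e^{\delta T-\alpha R}).
\end{equation}

The function $\Phi$ is $Le^{O(R)}$-Lipschitz under right translations. The wavefront
argument of \cite{EM} shows the same for left translations. It suffices to compare
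$\Phi(yg)$ with $\Phi(g)$ when $y$ is very small and $\Phi(g)\neq0$. Then $g=ha_tk$ with
$t\ge0$ and $|h|\le R+1$. As $\Lie(G)=\Lie(H)+\Lie(MAN^-)$, we can write
$h^{-1}yh=h'y'$, where $h'\in H$ and $y'\in MAN^-$ have norms at most $e^{O(R)}\|y\|$.
Then
\[
yg=hh'a_tk\cdot(k^{-1}a_{-t}y'a_tk),\qquad\|a_{-t}y'a_t\|\ll\|y'\|,
\]
so $|\Phi(yg)-\Phi(g)|\le Le^{O(R)}\|y\|$. The case of trivial $H$, whose exponent we
now call $\eta_2$, gives
\begin{equation}\label{inG}
\sum_{\gamma\in\G'\gamma_0}\Phi(\gamma)
=\frac{\M_G(\Phi)}{[\G:\G']}+O(Le^{O(R)}e^{(\delta-\eta_2)T}).
\end{equation}

\smallskip
\emph{The main term.} Put $J=\int_0^\infty\int_Kf([e]a_tk)e^{\delta t}\,d\nu^*(k)\,dt$,
so that $J\ll e^{\delta T}$. We claim that for $k_1\in K$ and $\xi=k_1^+$,
\begin{multline}\label{ray}
\int_0^\infty\!\!\int_K\Phi(k_1a_tk)\,e^{\delta t}\,d\nu^*(k)\,dt\\
=1_{\Xi^+}(\xi)\,\theta(\pr\xi)\,e^{\delta\beta_\xi(o,\pr\xi)}J
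+O(Le^{O(R)}e^{(\delta-1/2)T}).
\end{multline}

Suppose that $\Phi(k_1a_tk)\ne0$ for some $t$ and $k$. Then $k_1a_to$ is at distance at
least $1$ from $C$, on the side of $\Xi^+$, and its projection is within $R+1$ of $o$.
The distance to $C$ is convex along $[o,\xi)$ and vanishes at $o$, so the rest of this
ray stays at distance at least $1$ from $C$. A geodesic ray with this property has
projection of diameter at most an absolute constant $c_0$. Hence $\xi=h^+$ for some
$h\in H$ with $|h|\le R+1+c_0$. For all other $\xi$, both the integral and the main term
in \eqref{ray} vanish.

For $\xi=h^+$ as above, $h^{-1}k_1$ fixes the forward endpoint of $X_0$. So
$k_1=hma_{-b}n$ with $m\in M$, $n\in N^-$ and $b=\beta_\xi(o,ho)\in[0,|h|]$. Since
$|n|\le2|h|$, we have $\|a_{-t}na_t\|\le e^{O(R)-t}$. Now
$k_1a_tk=ha_{t-b}mk\cdot(k^{-1}a_{-t}na_tk)$, so for $t\ge b$,
\[
\Phi(k_1a_tk)=\theta(ho)\,f([e]a_{t-b}mk)+O(Le^{O(R)-t/2}).
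\]
Both functions vanish once $t>T+O(R)$, and the range $t<b$ contributes at most
$e^{O(R)}$ to the integral. As $\nu^*$ is left $M$-invariant and $\delta>1/2$,
integration gives \eqref{ray}.

Integrate \eqref{ray} against $\nu^+$. By Lemma \ref{tail},
$\int_{\Xi^+}\theta(\pr\xi)\,d\mu(\xi)=|\mu_H^{\PS}|+O(e^{-\alpha R})$. Therefore
\[
\M_G(\Phi)=\M_{H\ba G}(f)
+O\bigl(e^{\delta T-\alpha R}+Le^{O(R)}e^{(\delta-1/2)T}\bigr).
\]
Combine this with \eqref{lift} and \eqref{inG}, and take $R=1+cT$ for a small constant
$c>0$. \qed

\subsection{Proof of Theorem \ref{count}}
Let $\B$ be a member of the family with large index, so that $\M(\B)\ge1$. The set $\B$
may reach heights much larger than $\log\M(\B)$. We first show that neither the orbit
nor the measure meets that part of it:
\begin{equation}\label{height}
e^{\delta|x|}\ll\M(\B)\qquad\text{for }x\in\B\cap([e]\G\cup\operatorname{supp}\M).
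\end{equation}

An orbit point of large height lies within $\e_0/2$ of $\operatorname{supp}\M$. To see
this for non-trivial $H$, write $\gamma=ha_tk$ with $t$ large, reversing $X_0$ if
necessary. The convex set $\gamma^{-1}C$ is at distance $t$ from $o$, in the direction
$(k^{-1})^-$. It has small angular size and contains $\gamma^{-1}o$, which is close to
$\Lambda$. So $(k^{-1})^-$ is close to $\Lambda$, that is, $k$ is close to
$\operatorname{supp}\nu^*$. The skinning mass on this side is positive by Lemma
\ref{shadow}. For trivial $H$ and $\gamma=k_1a_tk_2$, the points $k_1^+$ and
$(k_2^{-1})^-$ are the directions of $\gamma o$ and $\gamma^{-1}o$, so both are close to
$\Lambda$.

By compactness, balls of a fixed radius in $K$ centered in the support of $\nu^+$ or
$\nu^*$ have measure bounded below. Hence the $\e_0/2$-ball about any
$x'\in\operatorname{supp}\M$ has $\M$-measure $\gg e^{\delta|x'|}$. If $x$ is as in
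\eqref{height} and has large height, then $\B^+_{\e_0}$ contains such a ball with
$|x'|=|x|+O(1)$. Since $\M(\B^+_{\e_0})\ll\M(\B)$, this proves \eqref{height}.

Choose $T_0\ge1$ with $e^{\delta T_0}\asymp\M(\B)$ such that all points in
\eqref{height} have height at most $T_0-1$. Put
$\chi(x)=\max(0,\min(1,T_0-|x|))$, and for $0<\e\le\e_0$ let
\[
f^+=\chi\cdot\max\bigl(0,1-\e^{-1}\dist(\cdot,\B)\bigr),\qquad
f^-=\chi\cdot\min\bigl(1,\e^{-1}\dist(\cdot,\B^c)\bigr).
\]
These functions are $O(\e^{-1})$-Lipschitz. By the choice of $T_0$, we have
$f^-\le1_\B\le f^+$ on $[e]\G$, and $\M(\B^-_\e)\le\M(f^\pm)\le\M(\B^+_\e)$. Proposition
\ref{smooth} and Definition \ref{rounded} now give
\[
\#([e]\G'\gamma_0\cap\B)=\frac{\M(\B)}{[\G:\G']}
+O\bigl(\e^p\M(\B)+\e^{-1}\M(\B)^{1-\eta_1/\delta}\bigr).
\]
Taking $\e=\e_0\M(\B)^{-\eta_1/(\delta(p+1))}$ proves the theorem with
$\eta_0=\frac{p\,\eta_1}{\delta(p+1)}$. \qed

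\end{document}
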